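\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{bigthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\e}{\mathsf e}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}

\begin{document}
\title{Limit profiles of Glauber dynamics for the mean-field Potts model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the limit profile of the worst-case total-variation distance for Glauber dynamics on the Curie--Weiss Potts model with $q\ge3$ colors, at every positive inverse temperature $\beta$, which may vary with $n$. Below the spinodal point $\beta_s$ this gives the mixing time to within $o(n)$. As $\beta\uparrow\beta_s$ the profile changes shape, at distance $n^{-2/5}$, to a Gaussian tail. Within $O(n^{-2/3})$ of $\beta_s$, on either side, it is the tail of the explosion time of a Riccati diffusion. Past this window it is made of exponentials, and an Eyring--Kramers formula holds uniformly up to the static transition. We also find the sharp relaxation time at the two degenerate points left out of the low-temperature theory.
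\end{abstract}
\maketitle

\section{Introduction and Results}

Fix an integer $q\ge3$. For $\sigma\in\{1,\dots,q\}^n$ let $S(\sigma)=(S^1,\dots,S^q)$ list the fractions of sites of each color. The \emph{Curie--Weiss Potts measure} is
\[
\mu_n(\sigma)\propto\exp\{\beta n|S(\sigma)|^2\},
\]
where $|\cdot|$ is the Euclidean norm. In one step, the \emph{Glauber dynamics} $(\sigma_t)$ resamples a uniformly chosen site from its conditional law under $\mu_n$. Write $P_n$ for its kernel, $\trel$ for its inverse spectral gap, and
\[
d^{\sigma}_t=\TV{P_n^t(\sigma,\cdot)-\mu_n},\qquad d_t=\max_\sigma d_t^\sigma,\qquad t_{\mathrm{mix}}(\eps)=\min\{t:d_t\le\eps\}.
\]
A \emph{limit profile} is the limit of $t\mapsto d_t$ after time is centered and scaled.

The static transition is at $\beta_c=\frac{q-1}{q-2}\log(q-1)$. The dynamical one is governed by
\[
D(x)=G(x)-x,\qquad G(x)=\big(1+(q-1)e^{-2\beta(qx-1)/(q-1)}\big)^{-1}.
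\]
The \emph{spinodal point} $\beta_s<\beta_c$ is the least $\beta$ for which $D$ has a zero in $(1/q,1)$; call that zero $x_s$. Put $\xi=\beta_s-\beta$. Cuff, Ding, Louidor, Lubetzky, Peres and Sly \cite{CDLLPS} proved cutoff, with bounds on the window, when $n^{2/3}\xi\to\infty$. They showed that mixing takes order $n^{4/3}$ steps when $0\le\xi=O(n^{-2/3})$, and exponentially many steps for fixed $\xi<0$.

\subsection{Results}
Throughout, $\beta=\beta(n)\to\beta_\infty\in(0,\infty)$. Every such sequence has a subsequence covered by one of Theorems \ref{T1}--\ref{T3}. Let $Z$ be a standard normal variable with distribution function $\Phi$. Let $\kappa=1-2\beta/q$; in limit formulas $\kappa$ is evaluated at $\beta_\infty$. For $\beta<\beta_s$ set
\[
t_n=n\int_{1/q+\eta_n}^1\frac{dx}{|D(x)|},\qquad \eta_n=\frac{\sqrt{q-1}}{q\sqrt{\kappa n}}.
\]

\begin{bigthm}\label{T1}
If $\beta_\infty<\beta_s$, then $d_{t_n+\gamma n}\to2\Phi(e^{-\kappa\gamma}/2)-1$ for every $\gamma\in\mathbb R$, and a monochromatic start has the same limit. Hence for $0<\eps<1$,
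\[
t_{\mathrm{mix}}(\eps)=t_n-\frac n\kappa\log\Big(2\Phi^{-1}\big(\tfrac{1+\eps}2\big)\Big)+o(n).
\]
\end{bigthm}

Near $\beta_s$ we need the following constants and scales:
\begin{gather*}
v=x_s(1-x_s),\qquad a=\frac{2x_s-1}{2v},\qquad \alpha=2v\,\frac{qx_s-1}{q-1},\\
w_n^2=\frac{3\pi v}{4\sqrt a}\,\frac n{(\alpha\xi)^{5/2}},\qquad \theta_n=\frac{n^{4/3}}{(va^2)^{1/3}}.
\end{gather*}
For a random variable $Y\ge0$ let $\mathsf V(Y)=\sup_r\{\Phi(r)-\E\Phi(r-Y)\}$. Let $T_\lambda$ be the time that the diffusion $dX=(\lambda+X^2)\,dt+\sqrt2\,dB$ takes to travel from $-\infty$ to $+\infty$.

\begin{bigthm}\label{T2}
Let $\beta_\infty=\beta_s$.
\begin{enumerate}
\item If $n^{2/3}\xi\to\infty$ and $w_n/n\to w<\infty$, then $d_{t_n+\gamma n}\to\mathsf V(e^{\kappa(wZ-\gamma)})$ for $\gamma\in\mathbb R$.
\item If $n^{2/3}\xi\to\infty$ and $w_n/n\to\infty$, then $d_{t_n+\gamma w_n}\to1-\Phi(\gamma)$ for $\gamma\in\mathbb R$.
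\item If $\alpha(av^2)^{-1/3}n^{2/3}\xi\to\lambda\in\mathbb R$, then $d_{\gamma\theta_n}\to\PP(T_\lambda>\gamma)$ for $\gamma>0$.
\end{enumerate}
\end{bigthm}

The boundary between the first two cases is $\xi\asymp n^{-2/5}$. By the third, at $\beta=\beta_s$ the ratio $t_{\mathrm{mix}}(\eps)/\theta_n$ converges to the $(1-\eps)$-quantile of $T_0$.

Let $I(s)=\sum_ks^k\log s^k-\beta|s|^2+\mathrm{const}$ be the free energy, normalized to have minimum $0$ on the probability simplex $\cS$. Put
\[
\ell(x)=\big(x,\tfrac{1-x}{q-1},\dots,\tfrac{1-x}{q-1}\big),\qquad J=I\circ\ell,\qquad \chi(x)=1-2\beta\,\tfrac{1-x}{q-1}.
\]
For $\beta>\beta_s$ let $x_+$ be the largest zero of $D$. If also $\beta<q/2$, there is one more zero $x_-\in(1/q,x_+)$. Define
\begin{equation}\label{EK}
\Theta_n=\frac{2\pi n}{\sqrt{|D'(x_-)D'(x_+)|}}\Big(\frac{\chi(x_-)}{\chi(x_+)}\Big)^{(q-2)/2}e^{n(J(x_-)-J(x_+))}\quad\text{if }\beta_\infty\le\beta_c,
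\end{equation}
and $\Theta_n=\trel$ if $\beta_\infty>\beta_c$.

\begin{bigthm}\label{T3}
Suppose that $n^{2/3}\xi\to-\infty$ and $\mu_n(\max_kS^k\le1/2)\to p$. Then for $\gamma>0$,
\[
d_{\gamma\Theta_n}\to\max\Big\{\big(1-\tfrac1q\big)e^{-\gamma}+\tfrac pq\,e^{-\gamma/p},\ (1-p)e^{-\gamma/p}\Big\},
\]
where $e^{-\gamma/0}=0$.
\end{bigthm}

Here $p=1$ if $\beta_\infty<\beta_c$ and $p=0$ if $\beta_\infty>\beta_c$, which gives the profiles $e^{-\gamma}$ and $(1-1/q)e^{-\gamma}$. Intermediate values of $p$ occur when $\beta-\beta_c=O(1/n)$; see \eqref{pformula}. Theorems \ref{T1}--\ref{T3} show that cutoff occurs if and only if $n^{2/3}\xi\to+\infty$.

Our next result identifies the whole law of the chain inside the disordered basin, and so sharpens the essential mixing theorem of \cite{CDLLPS}. Let $\wh\e=(1/q,\dots,1/q)$ and $\wh s=s-\wh\e$. Let $\phi_u$ be the flow on $\cS$ of the vector field $b(s)=g(s)-s$, where $g^k(s)=e^{2\beta s^k}/\sum_je^{2\beta s^j}$. Put $\zeta=\sqrt{q\kappa n}\,\wh S$, and let $\mu_n^h$ be the probability measure proportional to $e^{\langle h,\zeta\rangle}\mu_n$.

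\begin{bigthm}\label{T4}
Let $\beta_\infty<\beta_c$, and fix $x_1\in(1/q,1]$ such that $D<0$ on $(1/q,x_1]$ at $\beta_\infty$. Uniformly over $t=\frac1{2\kappa}n\log n+O(n)$ and over $\sigma$ with $\max_kS^k(\sigma)\le x_1$,
\[
\TV{P_n^t(\sigma,\cdot)-\mu_n^h}\to0,\qquad\text{where } h=\sqrt{q\kappa n}\;\wh\phi_{t/n}(S(\sigma)).
\]
In particular $d_t^\sigma=2\Phi(|h|/2)-1+o(1)$.
\end{bigthm}

For fixed $\beta>\beta_c$, Kim and Lee \cite{KL} evaluate the mixing scale except when $\beta=q/2$ and $q\in\{3,4\}$. There the ordered phases meet at a critical point whose Hessian vanishes. We settle these two cases. Let $\pi_*$ be the $\mu_n$-probability that $S$ equals a given lattice point nearest to $\wh\e$. Stirling's formula and Laplace's method give
\[
\pi_*\sim q^{q/2-1}(2\pi n)^{-(q-1)/2}\sqrt{|D'(x_+)|\,\chi(x_+)^{q-2}}\;e^{-nI(\wh\e)}.
\]

\begin{bigthm}\label{T5}
Let $\beta=q/2$. If $q=3$, then $1/\trel\sim\pi_*$. If $q=4$, then
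\[
1/\trel\sim2\,\Gamma(\tfrac54)\,(\tfrac34)^{1/4}\,n^{3/4}\,\pi_*.
\]
\end{bigthm}

We do not evaluate $\trel$ for general sequences with $\beta_\infty>\beta_c$, and we do not treat $\beta\to0$ or $\beta\to\infty$.

\subsection{Related work}
The analysis in \cite{CDLLPS} built on that of the Ising case $q=2$ in \cite{LLP,DLP}. Cutoff with a window of order $n$ has since been proved for general chains with a nondegenerate attracting point, by Barbour, Brightwell and Luczak \cite{BBL} and by Jonasson \cite{Jo}. These theorems do not give the profile. For $q=2$ at high temperature, the profile is due to Karageorgiou and Prodromidis \cite{KP}. Profiles for Bernoulli--Laplace chains were obtained by diffusion approximation in \cite{OS,GP}. Like these works, we use a short final period to turn closeness in position into closeness in total variation.

At low temperature, Lee \cite{Lee} described the energy landscape and the metastable transitions. Kim and Lee \cite{KL} deduced sharp mixing times for fixed $\beta>\beta_s$, apart from the two points above. They use square-root rates and note that their theorem extends to the present dynamics. So what is new in Theorem \ref{T3} is those two points and the uniformity in $\beta$, in particular down to the edge of the spinodal window and across the window at $\beta_c$.

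Passage through a noisy saddle-node bifurcation is familiar in physics. See Mori, Miyashita and Rikvold \cite{MMR} for the mean-field spinodal, and Hathcock and Sethna \cite{HS} for the law of the passage time. We know of no earlier total-variation profile in the regimes of Theorem \ref{T2}. Other kinds of degenerate saddles were treated, for diffusions, by Berglund and Gentz \cite{BG}.

\subsection{Proof Ideas}
Near $\wh\e$, a coupling shows that the chain is a stationary copy plus a deterministic shift, up to $o(n^{-1/2})$. A smoothing estimate then gives Theorem \ref{T4}. The device of counting colors within ``baskets'' comes from \cite{LLP,CDLLPS}. The dynamics is not monotone, and a profile requires the worst start exactly. We find it through a sharp inequality: on each sphere around $\wh\e$, the inward drift is weakest on the axis $\ell$.

Near $\beta_s$ we trap the largest coordinate between two birth-and-death chains whose passage times have the same limit law. Further above $\beta_s$ we use potential theory in the spirit of \cite{BdH}: one approximately harmonic function yields a linear equation for the laws started from the wells. For Theorem \ref{T5} with $q=3$, the saddle is self-dual in the sense of Keller \cite{Ke}, and this determines its conductance.

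\subsection{Organization}
Section \ref{S2} collects static facts and two general lemmas, and Section \ref{S3} studies the drift. Section \ref{S4} proves Theorems \ref{T4} and \ref{T1}. Section \ref{S5} proves Theorem \ref{T3} for $\xi\le-n^{-3/5}$. Section \ref{S6} proves the rest of it, together with Theorem \ref{T2}. Section \ref{S7} proves Theorem \ref{T5}.

\section{Preliminaries}\label{S2}

\subsection{Notation}
The constants $c,C>0$ do not depend on $n$ and may change from line to line. We take $n$ large and round times and lattice positions without comment. A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. In an identity between measures, $o(1)$ refers to total variation.

The \emph{proportions chain} $S_t=S(\sigma_t)$ lives on $\cS_n=\cS\cap n^{-1}\mathbb Z^q$. It moves from $s$ by $(\e_j-\e_i)/n$ with probability $s^ig^j(s-\e_i/n)$, where the $\e_i$ are the unit vectors. It is reversible and holds with probability at least $c$. We write $P$, $\pi_n$ and $\cE$ for its kernel, stationary law and Dirichlet form. Finally, $s^\perp=s-\ell(s^1)$.

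\subsection{The Free Energy}
Uniformly on $\cS_n$ we have $\pi_n(s)=n^{O(1)}e^{-nI(s)}$, and $I$ changes by $O(\log n/n)$ over distances $O(1/n)$. On the axis,
\begin{equation}\label{Jprime}
J'(x)=\log\frac{(q-1)x}{1-x}-2\beta\,\frac{qx-1}{q-1}=\log\frac{x(1-G(x))}{(1-x)G(x)}.
\end{equation}
So $J'$ and $D$ have opposite signs, and $D'(x)=-x(1-x)J''(x)$ at their zeros. Since $J'''$ has only one zero, which is simple, $J'$ has at most three zeros counted with multiplicity. One is $1/q$, and at $\beta_c$ the others are $1/2$ and $1-1/q$. Also $J'$ decreases in $\beta$ on $(1/q,1)$. It follows that $\beta_c<q/2$, that $D<0$ on $(1/q,1/2]$ when $\beta<\beta_c$, and that $x_s>1/2$ is a double zero. With $y=x-x_s$, Taylor expansion shows that
\begin{equation}\label{expand}
\text{both $vJ'(x)$ and $-D(x)$ equal }\ \alpha\xi+ay^2+O(\xi^2+|\xi y|+|y|^3).
\end{equation}
Thus for $\beta_s<\beta\le\beta_c+o(1)$ and $r=|\xi|^{1/2}$,
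\begin{equation}\label{sizes}
x_+-x_-\asymp r,\qquad|J''(x_\pm)|\asymp r,\qquad J(x_-)-J(x_+)\asymp r^3.
\end{equation}

Every local minimum of $I$ is $\wh\e$ or a permutation of $\ell(x_+)$. Indeed, it is interior, and $\log s^k-2\beta s^k$ does not depend on $k$. So its coordinates take at most two values. If there are two, the larger exceeds $1/2\beta$, and the second-order condition lets it occur only once. The global minima are $\wh\e$ for $\beta<\beta_c$, the permutations of $\ell(x_+)$ for $\beta>\beta_c$, and all of these at $\beta_c$ \cite{EW}.

Let $\beta_\infty<\beta_c$. The Hessian of $I$ at $\wh\e$ is $q\kappa\,\mathrm{Id}$. By Laplace's method, $\zeta$ converges under $\mu_n$, with all exponential moments, to a standard Gaussian vector on the sum-zero hyperplane. Hence for a unit vector $\mathsf u$ in that hyperplane and a tight sequence $Y\ge0$,
\begin{equation}\label{mixture}
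\TV{\E\mu_n^{Y\mathsf u}-\mu_n}=\mathsf V(Y)+o(1).
\end{equation}
Here we used that the limiting density $r\mapsto\E e^{Yr-Y^2/2}$ is nondecreasing, so that the best test set is a half-space. Note that $\mathsf V$ is monotone in $Y$ and continuous under weak convergence, and that $\mathsf V(y)=2\Phi(y/2)-1$ for constant $y$.

Given $S^1=x$, the other colors form a $(q-1)$-color model at inverse temperature $\beta(1-x)$. It is shown in \cite[Section 5]{CDLLPS} that $(1-1/q)\beta_c(q)<\beta_c(q-1)$, where $\beta_c(2)=1$. So this model is uniformly subcritical for $\beta\le\beta_c+o(1)$ and $x\ge1/q-c$. In that range $\min\{I(s):s^1=x\}=J(x)$. If moreover $x$ stays away from $1$, Laplace's method gives, uniformly and for some normalization $C_n$,
\begin{equation}\label{marginal}
\pi_n(S^1=x)\sim\frac{C_n\,e^{-nJ(x)}}{\sqrt{x(1-x)\chi(x)^{q-2}}},\qquad\E_{\pi_n}\big[|S^\perp|^2\mid S^1=x\big]=O(1/n).
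\end{equation}

\subsection{A Drift Estimate}
\begin{lem}\label{drift}
Let $(X_t)$ be adapted with $|X_{t+1}-X_t|\le K/n$, where $K\ge1$. Let $\tau$ be a stopping time and $0<\delta\le1$. If the conditional drift of $X$ is at most $-\delta/n$ on $\{t<\tau,\,X_t\ge z\}$, then for $r>0$ and $T\ge1$,
\[
\PP\big(\exists t\le T\wedge\tau:\ X_t\ge r+\max\{z,\,X_0-\tfrac{\delta t}{2n}\}\big)\le4Te^{-\delta rn/(2K^2)}.
\]
\end{lem}
\begin{proof}
For $\vartheta=\delta n/(2K^2)$, the process $\exp\{\vartheta(X_t+\frac{\delta t}{2n})\}$ is a supermartingale while $t<\tau$ and $X_t\ge z$. Apply the maximal inequality from time $0$ and from each entrance into $[z,\infty)$.
\end{proof}

\subsection{Smoothing Lemma}
\begin{lem}\label{smooth}
Fix a finite symmetric set $\mathcal Z\subset\mathbb Z^d$ containing $0$. Let $Q$ be a Markov kernel on the lattice it generates, which jumps from $x$ by $z\in\mathcal Z$ with probability $p_z(x)$. Suppose that $p_z\ge2c_0>0$ and $|p_z(x)-p_z(y)|\le C_0|x-y|/n$ for all $z\in\mathcal Z$. Then
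\[
\TV{Q^t(x,\cdot)-Q^t(y,\cdot)}\le C|x-y|/\sqrt t\qquad(1\le t\le n).
\]
\end{lem}
\begin{proof}
Take $0\le f\le1$, and put $f_t=Q^tf$ and $\delta_t=\sup_{x,z}|f_t(x+z)-f_t(x)|$. Fix $x$ and $z\ne0$. We run the chain $X_u$ from $x$ together with $X'_u=X_u+j_uz$, where $j_0=1$. While $j_u>0$, the pair makes each of the four moves $(\pm z,0)$, $(0,\pm z)$ with probability $c_0$. Otherwise both make the same move, chosen so that each increment has law $p_\cdot(X_u)$.

Then $j_u$ is a lazy simple random walk absorbed at $0$, so $\E j_u=1$ and $\PP(j_t>0)\le C/\sqrt{t+1}$. The process $f_{t-u}(X_u)$ is a martingale. The jump probabilities of $X'$ differ from those of $Q$ by $O(j_u/n)$, so the drift of $f_{t-u}(X'_u)$ is $O(j_u\delta_{t-u-1}/n)$. Therefore
\[
\delta_t\le\frac C{\sqrt{t+1}}+\frac Cn\sum_{u<t}\delta_u.
\]
For $t\le n$, Gronwall's inequality gives $\sum_{u<t}\delta_u\le C\sqrt t$, and then $\delta_t\le C/\sqrt t$. Finally, join $x$ to $y$ by $O(|x-y|)$ jumps.
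\end{proof}

\section{Drift Analysis for the Proportions Chain}\label{S3}

\subsection{The Drift of One Coordinate}
We have $\E[S_{t+1}-S_t\mid S_t]=b(S_t)/n+O(n^{-2})$. The first coordinate moves up and down by $1/n$ with probabilities
\begin{equation}\label{rates}
p_+(s)=(1-s^1)\big(g^1(s)+O(\tfrac1n)\big),\qquad p_-(s)=s^1\big(1-g^1(s)+O(\tfrac1n)\big).
\end{equation}
Jensen's inequality and Taylor expansion give
\begin{equation}\label{gG}
G(s^1)-C|s^\perp|^2\le g^1(s)\le G(s^1).
\end{equation}
The next lemma is a long-time version of estimates in \cite[Sections 3 and 6]{CDLLPS}.

\begin{lem}\label{axis}
Let $\beta_\infty<\beta_c$ and $\eps>0$. There is $K$ such that, with probability $1-o(1)$ uniformly in the start, the following hold for all $t\le\exp(n^{1/6})$.
\begin{enumerate}
\item If $\max_{j\ge2}S_0^j\le1/2$ and $t\ge Kn$, then $\max_{j\ge2}S_t^j\le1/q+\eps$ and $|S_t^\perp|\le\eps$.
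\item If $\sigma_0\equiv1$, then $|S_t^\perp|\le\eps n^{-2/5}$.
\end{enumerate}
\end{lem}
\begin{proof}
We may take $\eps$ small. By \eqref{gG}, the drift of $S^j$ is at most $-c/n$ on $[1/q+\eps/2,\,1/2+\eps]$. Lemma \ref{drift}, stopped when $S^j$ exceeds $1/2+\eps$, gives the bound on $S^j$. If $\sigma_0\equiv1$, that bound holds from time $0$.

Since $\sum_ke^{2\beta\wh s^k}\ge q$, for $s^j\le s^i\le1/q+\eps$ we have
\[
b^i(s)-b^j(s)\le\big(\tfrac{2\beta}qe^{2\beta\eps}-1\big)(s^i-s^j)\le-c(s^i-s^j).
\]
Apply Lemma \ref{drift} to each $S^i-S^j$ with $i,j\ge2$, taking $r=z$ and $\delta=cz$. In (1), $z$ is a small multiple of $\eps$. In (2) it is a small multiple of $\eps n^{-2/5}$, and the failure probability is $O(\exp(n^{1/6}-cn^{1/5}))$.
\end{proof}

\subsection{Contraction Near Equiproportionality}
Let $\beta_\infty<\beta_c$. On sum-zero vectors, the derivative of $g$ at $\wh\e$ is $(1-\kappa)\mathrm{Id}$. Fix a small $\rho>0$ such that on the ball $\{|\wh s|\le\rho\}$,
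\begin{equation}\label{contract}
\langle b(s)-b(s'),s-s'\rangle\le-c|s-s'|^2,\qquad\|g(s)-g(s')\|_1\le(1-c)\|s-s'\|_1.
\end{equation}
The flow preserves this ball, and at time $u$ the derivative of $b$ along it is $-\kappa\,\mathrm{Id}+O(e^{-cu})$. Hence in the ball
\begin{equation}\label{flow}
|\phi_u(s)-\phi_u(s')|\asymp e^{-\kappa u}|s-s'|\qquad(u\ge0).
\end{equation}

\begin{lem}\label{track}
If $|\wh S_0|\le\rho/2$, then $S_t$ stays in the ball up to time $n^2$ with probability $1-O(e^{-cn})$, and $\E|S_t-\phi_{t/n}(S_0)|^2\le C/n$ for $t\le n^2$.
\end{lem}
\begin{proof}
For the first claim, apply Lemma \ref{drift} to $|\wh S_t|^2$. By \eqref{contract}, the second moment $y_t$ in the second claim then satisfies $y_{t+1}\le(1-c/n)y_t+Cn^{-2}$.
\end{proof}

\subsection{The Slowest Direction}
\begin{prop}\label{extremal}
For every $\beta>0$, $s\in\cS$ and $u\ge0$, we have $|\wh\phi_u(s)|\le|\wh\phi_u(\e_1)|$.
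\end{prop}
\begin{proof}
Given $s\ne\wh\e$, choose $x\in(1/q,1]$ with $|\wh\ell(x)|=|\wh s|$. We claim that
\begin{equation}\label{radial}
\langle\wh s,g(s)\rangle\le\langle\wh\ell(x),g(\ell(x))\rangle.
\end{equation}
We use quadratic interpolation, as is classical in moment problems. Write $2\beta\wh s=(y_k)$ and $2\beta\wh\ell(x)=(A,B,\dots,B)$. These vectors have sum zero and equal norms, so $y_k\le A$ by Cauchy--Schwarz. Put $M=B+G(x)(A-B)$ and $f(y)=(y-M)e^y$. Then $f(A)+(q-1)f(B)=0$, and \eqref{radial} says that $\sum_kf(y_k)\le0$.

Let $Q$ be the quadratic that agrees with $f$ at $A$ and is tangent to $f$ at $B$. Its leading coefficient has the sign of
\[
f(A)-f(B)-f'(B)(A-B)=e^B(A-B)\big[qG(x)-1+G(x)(A-B)\big],
\]
which is positive because $G(x)>1/q$. So $Q-f$ tends to $+\infty$ at $-\infty$ and to $-\infty$ at $+\infty$, and it has an odd number of zeros counted with multiplicity. It has at most four, since its third derivative $-(y-M+3)e^y$ has one simple zero. Its zeros are therefore exactly $B,B,A$, and $f\le Q$ on $(-\infty,A]$. Hence
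\[
\sum_kf(y_k)\le\sum_kQ(y_k)=Q(A)+(q-1)Q(B)=0.
\]

This proves \eqref{radial}. Along the flow, $\frac d{du}\frac12|\wh s|^2=\langle\wh s,g(s)\rangle-|\wh s|^2$. The axis is invariant and $|\wh s|\le|\e_1-\wh\e|$, so the comparison principle for scalar differential equations finishes the proof.
\end{proof}

\section{Mixing in the Subcritical Regime}\label{S4}

\subsection{Coupling to a Shifted Stationary Chain}
Let $\beta_\infty<\beta_c$ and $|\wh S_0|\le\rho/2$, and put $s_t=\phi_{t/n}(S_0)$. The \emph{baskets} $B_1,\dots,B_q$ are the color classes of $\sigma_0$. Each has at least $cn$ sites. Let $N(\sigma)$ be the matrix whose row $N^m$ counts the colors of $\sigma$ in $B_m$.

Let $\wt\sigma_t$ be a stationary copy of the dynamics. We update the same site in both copies and couple the new colors maximally.

\begin{lem}\label{shift}
There is $c_1\in(0,1/2)$ such that for $t=\frac1{2\kappa}n\log n+O(n)$ and every $m$,
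\[
\E\big|N_t^m-\wt N_t^m-|B_m|\,\wh s_t\big|\le Cn^{1/2-c_1}.
\]
\end{lem}
\begin{proof}
Outside an event of exponentially small probability, both chains stay in the ball of \eqref{contract}. Let $\mathcal H_t$ be the fraction of sites at which they differ. The new colors differ with probability at most $(1-c)\mathcal H_t+C/n$, so $\E\mathcal H_t\le e^{-ct/n}+C/n$. Consider
\[
E_t=S_t-\wt S_t-\wh s_t,\qquad F_t=\tfrac1n\big(N^m_t-\wt N_t^m-|B_m|(S_t-\wt S_t)\big).
\]
The matrix $N_t-\wt N_t$ changes with conditional probability $O(\mathcal H_t+1/n)$. So the martingale increments of $E$ and $F$ have second moment at most $Cn^{-2}(e^{-ct/n}+1/n)$.

The drift of $F_t$ is $-F_t/n+O(n^{-2})$, because the terms involving $g$ cancel. The drift of $E_t$ is $(b(S_t)-b(s_t)-b(\wt S_t))/n+O(n^{-2})=(-\kappa E_t+R_t)/n$, where
\[
|R_t|\le C\big(|\wh s_t|\,|S_t-s_t|+|S_t-s_t|^2+|\wt S_t-\wh\e|^2+1/n\big).
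\]
By Lemma \ref{track}, $\E|R_t|\le C(n^{-1/2}e^{-ct/n}+1/n)$. Also $\E|E_0|\le Cn^{-1/2}$. Solving the two linear recursions gives
\[
\E|E_t|+\E|F_t|\le C\big(e^{-t/n}+n^{-1/2}e^{-ct/n}+1/n\big).
\]
Since $\beta_\infty>0$, we have $\kappa\le1-c$. So at the stated times the right side is $O(n^{-1/2-c_1})$.
\end{proof}

\subsection{Proof of Theorem \ref{T4}}
First let $|\wh S_0|\le\rho/2$. Put $u=n^{1-c_1}$ and $t'=t-u$. Replacing $t$ by $t'$ changes $h$ by $o(1)$, and $h$ is bounded by \eqref{flow}. Let $\Delta$ be an integer matrix with zero row sums and rows $|B_m|\wh s_{t'}+O(1)$.

We identify the law of $\wt N+\Delta$. Under $\mu_n$ the vectors $y^m=(N^m-|B_m|\wh\e)/\sqrt n$ are tight, because $\zeta$ is tight and $N$ is hypergeometric given $S$. By Stirling's formula, for bounded $y$ the mass of $N$ is proportional to $e^{-\mathcal Q(y)/2+o(1)}$, where
\[
\mathcal Q(y)=q\sum_m\frac n{|B_m|}|y^m|^2-2\beta\Big|\sum_my^m\Big|^2.
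\]
Expanding the squares gives $\mathcal Q(y)-\mathcal Q(y-\Delta/\sqrt n)=2\langle h,\zeta\rangle-|h|^2+o(1)$. So $\wt N+\Delta$ has law $\mu_n^h\circ N^{-1}+o(1)$.

The process $N_t$ is a Markov chain. It moves one unit from entry $(m,i)$ to entry $(m,j)$ with probability $n^{-1}N^{m,i}g^j(S-\e_i/n)$. On the convex set where all entries are at least $cn$, these probabilities satisfy the hypotheses of Lemma \ref{smooth}. Extend them to the whole lattice by nearest-point projection onto this set. With probability $1-o(1)$, the chains started from $N_{t'}$ and from $\wt N_{t'}+\Delta$ cannot leave the set in $u=o(n)$ steps. By Lemmas \ref{smooth} and \ref{shift}, their laws after $u$ steps differ by $O(n^{1/2-c_1}/\sqrt u)+o(1)=o(1)$.

Both $P_n^t(\sigma_0,\cdot)$ and $\mu_n^hP_n^u$ are invariant under permutations within baskets. Their distance therefore equals that of their images under $N$, which we have shown to be $o(1)$.

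Next, $\mu_n^hP_n^u=\mu_n^h+o(1)$. Indeed, the density of $\mu_n^h$ is approximated in $L^1(\mu_n)$ by bounded Lipschitz functions $f$ of $\zeta$. For these, the spectral theorem gives $\|P_n^uf-f\|_2^2\le2u\,\cE(f)=O(u/n)$. This proves the theorem when $|\wh S_0|\le\rho/2$.

For a general start, $b^k(s)\le D(s^k)$ by \eqref{gG}. So $|\wh\phi_K(S_0)|\le\rho/4$ for some constant $K$. The inequalities of Doob and Gronwall give $S_{Kn}-\phi_K(S_0)\to0$ in probability. Apply the case already proved from time $Kn$. By \eqref{flow}, the resulting random field differs from $h$ by $o(1)$ in probability, which proves the first assertion. The second follows from \eqref{mixture}.\qed

\subsection{Proof of Theorem \ref{T1}}
Since $D(x)=-\kappa(x-1/q)+O((x-1/q)^2)$, we have $t_n=\frac1{2\kappa}n\log n+O(n)$. Apply Theorem \ref{T4} with $x_1=1$. By Proposition \ref{extremal}, $|h|$ is largest for a monochromatic start. For that start $|h|=(x(t/n)-1/q)/\eta_n$, where $\dot x=D(x)$ and $x(0)=1$. This equals $1$ at $t=t_n$, and so it tends to $e^{-\kappa\gamma}$ at $t=t_n+\gamma n$.\qed

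\section{Mixing in the Supercritical Regime}\label{S5}
In this section $\xi\le-n^{-3/5}$. Passing to subsequences reduces Theorem \ref{T3} to this case and the one in Section \ref{S6}.

\subsection{Reduction to the Wells}
Suppose two configurations differ by exchanging two sites. Run the second chain as the image of the first under this exchange. The chains meet once the two sites have the same color, which happens at each step with probability at least $c/n$. Hence $\TV{P_n^t(\sigma,\cdot)-P_n^t(\sigma',\cdot)}\le ne^{-ct/n}$ whenever $S(\sigma)=S(\sigma')$. So for $t\ge n^2$ we may compute $d_t$, up to $o(1)$, from the proportions chain. Also, every eigenfunction of $P_n$ with eigenvalue above $e^{-c/n}$ is a function of $S$.

Let $m_0\in\cS_n$ be a point nearest to $\wh\e$. For $k\ge1$ let $m_k$ be nearest to the permutation of $\ell(x_+)$ whose $k$th coordinate is largest. Let $\tau_M$ be the hitting time of $M=\{m_0,\dots,m_q\}$.

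\begin{lem}\label{hit}
Each $s\in\cS_n$ is joined to $M$ by a path whose resistance, for the conductances $\pi_n(x)P(x,y)$, is at most $n^C/\pi_n(s)$. Consequently $\max_s\E_s\tau_M\le n^C$.
\end{lem}
\begin{proof}
The component of $\{I<I(s)+1/n\}$ that contains $s$ is path-connected and contains a local minimum of $I$. Follow a path to this minimum by a lattice path within distance $O(1/n)$, and erase loops. The result has at most $|\cS_n|$ edges, each of conductance at least $n^{-C}\pi_n(s)$. From any start, the expected number of visits to $s$ before $\tau_M$ is at most $\pi_n(s)$ times the effective resistance from $s$ to $M$. Sum over $s$.
\end{proof}

The chain holds with probability at least $c$, so comparing binomial laws gives $\TV{P^{t+1}(s,\cdot)-P^t(s,\cdot)}\le C/\sqrt t$. Put $H_k(s)=\PP_s(S_{\tau_M}=m_k)$, and let $t_0$ be a large fixed power of $n$. The strong Markov property yields
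\begin{equation}\label{regen}
P^t(s,\cdot)=\sum_{k=0}^qH_k(s)P^t(m_k,\cdot)+o(1)\qquad\text{uniformly in $s$ and $t\ge t_0$}.
\end{equation}

Let $x_*\in n^{-1}\mathbb Z$ be nearest to $x_-$ if $\beta_\infty\le\beta_c$, and nearest to $1/2$ otherwise. Define
\[
\partial=\bigcup_k\{s^k=x_*\},\qquad W_0=\{\max_js^j<x_*\},\qquad W_k=\{s^k>x_*>\max_{j\ne k}s^j\}.
\]
Suppose that $\pi_n(\partial)/\pi_n(A)$ is negligible and $\pi_n(W_k\mid A)\to1$. Started from $\pi_n(\cdot\mid A)$, the chain visits $\partial$ by time $t_0$ with probability at most $(t_0+1)\pi_n(\partial)/\pi_n(A)$. So with high probability it hits $M$ before it leaves $W_k$. Hence
\begin{equation}\label{local}
\E_{\pi_n}[H_k\mid A]\to1,\qquad\pi_n(\cdot\mid A)P^t=P^t(m_k,\cdot)+o(1)\quad(t\ge t_0).
\end{equation}
Write $\nu_k(t)=\pi_n(\cdot\mid W_k)P^t$ and $\bar\nu=\frac1q\sum_{k\ge1}\nu_k$.

\subsection{Proof of Theorem \ref{T3} for $\beta_\infty\le\beta_c$}
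With $r=|\xi|^{1/2}$ we have $nr^3\ge n^{1/10}$. By \eqref{sizes} and \eqref{marginal}, we may use \eqref{local} with $A=W_k$ for each $k\ge0$. So
\begin{equation}\label{maxwell}
d_t=\max_{0\le k\le q}\TV{\nu_k(t)-\pi_n}+o(1)\qquad(t\ge t_0).
\end{equation}
Put $\delta=(nr)^{-1/2}\log n$, $x_L=x_--\delta$ and $x_R=x_-+\delta$. Then $\delta=o(r)$ and $n\delta^3\to0$. Moreover $nJ$ drops by order $\log^2n$ from $x_-$ to either of $x_L,x_R$. Thus \eqref{local} also applies to $A=\{S^1=x_L\}$ with $k=0$, and to $A=\{S^1=x_R\}$ with $k=1$.

Let $\bar p_\pm(x)=\E_{\pi_n}[p_\pm\mid S^1=x]$. Reversibility gives
\[
\mathsf c(x):=\pi_n(S^1=x)\,\bar p_+(x)=\pi_n(S^1=x+\tfrac1n)\,\bar p_-(x+\tfrac1n).
\]
Let $1/\cC=\sum_{x_L\le x<x_R}1/\mathsf c(x)$. Laplace's method and \eqref{marginal} give
\[
\frac1{\cC}\sim\frac{\sqrt{2\pi n/|J''(x_-)|}}{x_-(1-x_-)\,\pi_n(S^1=x_-)},\qquad\pi_n(W_1)\sim\pi_n(S^1=x_+)\sqrt{2\pi n/J''(x_+)}.
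\]
Hence $\pi_n(W_1)/\cC\sim\Theta_n$.

Let $f$ be the function of $x=s^1$ that is $0$ up to $x_L$, is $1$ from $x_R$ on, and has increments $\cC/\mathsf c(x)$ in between. Then $f\pi_n/\pi_n(W_1)=\nu_1(0)+o(1)$, and
\[
\pi_n(s)(Pf-f)(s)=\cC\,\pi_n(s\mid S^1=x)\Big[\frac{p_+(s)}{\bar p_+(x)}\mathbf 1_{x_L\le x<x_R}-\frac{p_-(s)}{\bar p_-(x)}\mathbf 1_{x_L<x\le x_R}\Big].
\]
By \eqref{marginal}, \eqref{rates} and \eqref{gG}, each ratio is $1+O(1/n)$ in $L^1$ on each level. There are $O(n\delta)=o(n)$ levels. By reversibility, therefore,
\[
(f\pi_n)P-f\pi_n=\cC\,\big[\pi_n(\cdot\mid S^1=x_L)-\pi_n(\cdot\mid S^1=x_R)+o(1)\big].
\]
Apply $P^u$, sum over $u<t$, and use \eqref{local} together with $t_0=o(\Theta_n)$. Uniformly for $t=O(\Theta_n)$,
\begin{equation}\label{ode}
\nu_k(t)=\nu_k(0)+\frac1{\Theta_n}\sum_{u<t}\big(\nu_0(u)-\nu_k(u)\big)+o(1)\qquad(k\ge1).
\end{equation}
Stationarity also gives $\pi_n=p\,\nu_0(t)+(1-p)\bar\nu(t)+o(1)$.

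Let $t=\gamma\Theta_n$. Solving \eqref{ode} with Gronwall's inequality, we obtain
\begin{align*}
\nu_1(t)-\bar\nu(t)&=e^{-\gamma}\big(\nu_1(0)-\bar\nu(0)\big)+o(1),\\
\bar\nu(t)-\pi_n&=p\,e^{-\gamma/p}\big(\bar\nu(0)-\nu_0(0)\big)+o(1).
\end{align*}
For $p>0$ the second line uses $\nu_0-\bar\nu=(\pi_n-\bar\nu)/p+o(1)$, and for $p=0$ it is immediate. The measures $\nu_k(0)$ have disjoint supports. Since $pe^{-\gamma/p}\le e^{-\gamma}$, only $\nu_1(0)$ has a positive coefficient in the sum of the two lines. So
\[
\TV{\nu_1(t)-\pi_n}\to(1-\tfrac1q)e^{-\gamma}+\tfrac pqe^{-\gamma/p}.
\]
If $p>0$, the stationarity identity gives $\TV{\nu_0(t)-\pi_n}\to(1-p)e^{-\gamma/p}$, and \eqref{maxwell} finishes the proof.

If $p=0$, fix $0<\eps<\gamma$. Averaging \eqref{ode} over $k$ gives $\Theta_n^{-1}\sum_{u<\eps\Theta_n}(\nu_0(u)-\pi_n)=o(1)$. Since $\E_{\pi_n}H_0\to0$, there is $u<\eps\Theta_n$ with $\E_{\nu_0(u)}H_0\to0$. By \eqref{regen},
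\[
\TV{\nu_0(t)-\pi_n}\le\TV{\nu_1(t-u)-\pi_n}+o(1).
\]
Letting $\eps\to0$ shows that $k=0$ does not raise the limit in \eqref{maxwell}.\qed

\medskip
To find $p$ when $n(\beta-\beta_c)\to z$, sum \eqref{marginal} near $1/q$ and near $1-1/q$. This gives
\begin{equation}\label{pformula}
\frac{1-p}p=q\Big(\frac{\chi(1/q)}{\chi(1-1/q)}\Big)^{(q-2)/2}\exp\Big\{\frac{(q-2)^2}{q(q-1)}\,z\Big\},
\end{equation}
with $\chi$ evaluated at $\beta_c$.

\subsection{Proof of Theorem \ref{T3} for $\beta_\infty>\beta_c$}\label{low}
Now $\pi_n(W_k)\to1/q$ for $k\ge1$. Use a subscript $c$ for quantities at $\beta_c$, and put $\Delta=J_c(1/2)>0$. If $s^1=1/2$, then $|s|^2\le1/2\le|\ell(1-1/q)|^2$, and so
\[
I(s)\ge I(s)-J(1-1/q)\ge I_c(s)-J_c(1-1/q)\ge\Delta.
\]
Thus $\pi_n(\partial)\le n^Ce^{-n\Delta}$, and \eqref{local} applies to $A=W_k$ for $k\ge1$. Testing with $\mathbf 1_{W_1}$ gives $\trel\ge n^{-C}e^{n\Delta}$.

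On the other hand, for $1/q\le x\le1-1/q$,
\[
J(x)-J(1/q)=J_c(x)-(\beta-\beta_c)|\wh\ell(x)|^2\le\Delta-c,
\]
and $J$ decreases on $[1-1/q,x_+]$. So a path in Lemma \ref{hit} that ends at $m_0$ can be continued along the axis to $m_1$, at the cost of a factor $e^{n(\Delta-c)}$ in resistance. The hitting time $\tau$ of $\{m_1,\dots,m_q\}$ therefore satisfies $\max_s\E_s\tau=o(\trel)$.

Let $\varphi$ be a real eigenfunction for $\lambda_2=1-1/\trel$ with $\max|\varphi|=1$, and put $\varphi_k=\varphi(m_k)$. Optional stopping gives $|\E_s\varphi(S_\tau)-\varphi(s)|\le\E_s\tau/\trel\to0$. So, after relabeling the colors, $|\varphi_1|\to1$.

We have $\nu_1(t)\le C\pi_n$ for all $t$, so $\E_{\nu_1(t)}H_0\to0$. By \eqref{regen} and \eqref{local}, $\nu_1(t+t_0)$ is within $o(1)$ of a mixture of $\nu_1(t_0),\dots,\nu_q(t_0)$. Average over the permutations of colors $2,\dots,q$, and use $\bar\nu(t_0)=\pi_n+o(1)$. For some $A_t\in[-1,1]$ we get, uniformly in $t$,
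\[
\nu_1(t+t_0)-\pi_n=A_t\big(\nu_1(t_0)-\pi_n\big)+o(1).
\]
Integrating $\varphi$ shows that $A_t=\lambda_2^t+o(1)$. The chain started from $\nu_1(0)$ stays in $W_1$ up to time $t_0$ with high probability, so $\TV{\nu_1(t_0)-\pi_n}\to1-1/q$. Hence $\TV{\nu_1(\gamma\trel)-\pi_n}\to(1-1/q)e^{-\gamma}$. Every start reaches $\{m_1,\dots,m_q\}$ in time $o(\trel)$, so $d_{\gamma\trel}$ has the same limit.\qed

\section{Mixing Near Criticality}\label{S6}
In this section $\xi\to0$ and $\xi\ge-n^{-3/5}$. Fix $x_0\in(1/q,1/2)$ with $|\wh\ell(x_0)|\le\rho/4$, and set
\[
t_n'=n\int_{1/q+\eta_n}^{x_0}\frac{dx}{|D(x)|}=\frac{n\log n}{2\kappa}+O(n).
\]
When $\xi>0$, also put $t_n''=t_n-t_n'$.

\subsection{Comparison with Birth-and-Death Chains}\label{compare}
Let $\epsilon_n=n^{-4/5}$. Let $X^\pm$ be the chains started from $1$ that move up and down by $1/n$ with the respective probabilities
\[
(1-x)(G(x)\pm\epsilon_n)\quad\text{and}\quad x(1-G(x)\mp\epsilon_n).
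\]
Drive $X^-$, $S^1$ and $X^+$ by the same uniform variables, with small values producing an up move and large values a down move.

By \eqref{rates} and \eqref{gG}, the move probabilities of $S^1$ and $X^+$ are ordered when the two agree. From adjacent sites they cannot cross, since $(1-x)G+x(1-G)\le1-c$. So $S^1_t\le X_t^+$ for all $t$, from any start. If $\sigma_0\equiv1$, the same argument and Lemma \ref{axis}(2) give $X_t^-\le S_t^1$ for all $t\le\exp(n^{1/6})$, with probability $1-o(1)$. Let $\tau^-,\tau,\tau^+$ be the times at which the three processes first reach $x_0$.

\begin{prop}\label{passage}
The following hold for both signs.
\begin{enumerate}
\item If $n^{2/3}\xi\to\infty$, then $(\tau^\pm-t_n'')/w_n\Rightarrow Z$, and $w_n\ll t_n''\asymp n\xi^{-1/2}$.
\item If $\alpha(av^2)^{-1/3}n^{2/3}\xi\to\lambda$, then $\tau^\pm/\theta_n\Rightarrow T_\lambda$, and the law of $T_\lambda$ has no atoms.
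\item If $n^{2/3}\xi\to-\infty$, then $\tau^\pm/\Theta_n$ converges in law to a mean-one exponential variable.
\end{enumerate}
\end{prop}
We prove this after deducing the theorems.

\subsection{Proof of Theorem \ref{T2} and the Rest of Theorem \ref{T3}}
In all three cases $n\ll\tau^\pm\le\exp(n^{1/6})$ with high probability. From the start $\sigma_0\equiv1$ we then have $\tau^-\le\tau\le\tau^+$. So $\tau$ has the same limit law as $\tau^\pm$, and $S_\tau\to\ell(x_0)$ in probability.

From a general start, relabel the colors so that color $1$ is the most frequent. Lemma \ref{axis}(1) and the bound $S^1_{\tau^+}\le x_0$ show that $S_{\tau^+}=\ell(x)+o(1)$ in probability, for some random $x\in[1/q,x_0]$.

Let $\mathsf u$ be the unit vector along $\wh\ell(1)$. Suppose that $S(\sigma)=\ell(x)+o(1)$ with $1/q\le x\le x_0$, and that $\gamma$ is bounded. Theorem \ref{T4} and \eqref{flow} give
\begin{equation}\label{after}
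P_n^{t_n'+\gamma n}(\sigma,\cdot)=\mu_n^{y\mathsf u}+o(1)\quad\text{for some }0\le y\le e^{-\kappa\gamma},
\end{equation}
with $y=e^{-\kappa\gamma}$ if $x=x_0$.

For part (1) of Theorem \ref{T2}, apply \eqref{after} from time $\tau^+$. The law at time $t_n+\gamma n$ is $\E\mu_n^{Y\mathsf u}+o(1)$, where
\[
0\le Y\le\exp\big\{\kappa\big((\tau^+-t_n'')/n-\gamma\big)\big\}.
\]
From $\sigma_0\equiv1$, use $\tau$ in place of $\tau^+$; the upper bound on $Y$ is then an equality. Now \eqref{mixture} and Proposition \ref{passage}(1) give matching upper and lower bounds.

For the other cases, we claim that for some $\eps(L)$ tending to $0$ as $L\to\infty$,
\begin{equation}\label{twoside}
\PP(\tau^->t-t_n'+Ln)-\eps(L)-o(1)\le d_t\le\PP(\tau^+>t-t_n'-Ln)+\eps(L)+o(1).
\end{equation}
The upper bound follows from \eqref{after} with $\gamma=L$, since $d_t^\sigma$ is nonincreasing in $t$. For the lower bound, start from $\sigma_0\equiv1$ and suppose that $\tau>t-t_n'+Ln$. If $\tau>t$, then $|\zeta(\sigma_t)|\ge c\sqrt n$. Otherwise \eqref{flow} gives $\sqrt n\,|\wh\phi_{(t-\tau)/n}(S_\tau)|\ge ce^{\kappa L}$. By Lemma \ref{track}, we then have $|\zeta(\sigma_t)|>L$ with conditional probability $1-O(e^{-2\kappa L})$. Since $\mu_n(|\zeta|>L)=O(L^{-2})$, the claim follows.

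In part (2) of Theorem \ref{T2}, $Ln=o(w_n)$. In part (3) and in Theorem \ref{T3}, the time scale is at least $cn^{4/3}$, while $t_n'+Ln=O(n\log n)$. So \eqref{twoside} and Proposition \ref{passage} give the stated limits; note that $p=1$ here.\qed

\subsection{Proofs for Subsection \ref{compare}}
Fix a sign, and write $X$ and $\tau$ for $X^\pm$ and $\tau^\pm$. Put $y=x-x_s$.

\begin{proof}[Proof of Proposition \ref{passage}(1)]
As in \cite[Section 6]{CDLLPS}, we measure position by deterministic travel time. The drift of $X$ is $-f/n$, where $f=-D\mp\epsilon_n$. Since $\epsilon_n=o(\xi)$, on $[x_0,1]$ we have $f\asymp\xi+y^2$ and $|f'|\le C\sqrt f$. Let $H(x)=n\int_{x_0}^x1/f$. Substitute $y=z\sqrt{\alpha\xi/a}$, and use \eqref{expand} and dominated convergence. Uniformly in $x$,
\begin{equation}\label{sine}
H(x)=\frac n{\sqrt{a\alpha\xi}}\big(\arctan z+\tfrac\pi2+o(1)\big),\qquad\frac{\alpha\xi}{f(x)}=\sin^2\frac{\pi H(x)}{H(1)}+o(1).
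\end{equation}
Moreover $|H(1)-t_n''|\le Cn\epsilon_n\xi^{-3/2}=o(w_n)$, and $\xi^{-2}\ll w_n\ll H(1)$.

Since $|H''|\le Cn\xi^{-3/2}$, Taylor expansion gives, for $t\le\tau'=\tau\wedge2H(1)$,
\[
H(X_t)=H(1)-t+M_t+O(\xi^{-2}).
\]
Here $M$ is the martingale with increments $H'(X_t)(X_{t+1}-X_t+f(X_t)/n)$, stopped at $\tau'$. These increments are $O(1/\xi)=o(w_n)$, so $\E\max_tM_t^2\le Cw_n^2$. Consequently $\tau=\tau'$ with high probability. In probability, $\tau\sim H(1)$ and $H(X_t)=H(1)-t+o(H(1))$ uniformly for $t\le\tau$.

For bounded $z$, a step of $nX$ has variance $2v+o(1)$. By \eqref{sine}, the predictable variation of $M$ is therefore asymptotic, in probability, to
\[
\frac{2v}{(\alpha\xi)^2}\,H(1)\int_0^1\sin^4(\pi u)\,du\sim w_n^2.
\]
The martingale central limit theorem gives $M_{\tau'}/w_n\Rightarrow Z$. Finally, $\tau-H(1)=M_\tau+O(\xi^{-2})$ when $\tau=\tau'$.
\end{proof}

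\begin{proof}[Proof of Proposition \ref{passage}(2) and (3)]
Index the sites by $k=nx$, and let $u_k$ and $d_k$ be the up and down probabilities. On $[x_0,1]$ we have $d_k\ge c$. By \eqref{Jprime}, $u_k/d_k=\exp\{-J'(k/n)+O(\epsilon_n)\}$ for $k<n$. Give each integer interval $[k,l]\subset(nx_0,n]$ the weight
\[
\mathsf w(k,l)=\frac1{d_l}\prod_{j=k}^{l-1}\frac{u_j}{d_j}.
\]
For $\vartheta>0$, the function $\psi(k)=\E_k(1+\vartheta)^{-\tau}$ satisfies
\[
d_k(\psi(k-1)-\psi(k))=\vartheta\psi(k)+u_k(\psi(k)-\psi(k+1)),
\]
with $u_n=0$. Hence $\psi(k-1)-\psi(k)=\vartheta\sum_{l\ge k}\mathsf w(k,l)\psi(l)$. Iterating gives
\begin{equation}\label{series}
\frac1{\E(1+\vartheta)^{-\tau}}=\sum_{j\ge0}c_j\vartheta^j,
\end{equation}
where $c_j$ is the sum, over all sets of $j$ disjoint intervals, of the product of their weights. In particular $c_j\le c_1^j/j!$.

In case (2), put $y=(v/(an))^{1/3}z$. By \eqref{expand}, the weight of an interval with rescaled ends $z<z'$ tends to $v^{-1}\exp\{-\int_z^{z'}(\lambda+u^2)\,du\}$. Since $J'+O(\epsilon_n)\ge cy^2-Cn^{-2/3}$, the weight is at most $C\exp\{-\int_z^{z'}(cu^2-C)\,du\}$, which is integrable over $z<z'$. Note also that $v^{-1}n^2(v/(an))^{2/3}=\theta_n$. By dominated convergence,
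\[
\frac1{\E e^{-\vartheta\tau/\theta_n}}\to\sum_{j\ge0}\vartheta^j\int_{z_1<\dots<z_{2j}}\prod_{i=1}^j\exp\Big\{-\int_{z_{2i-1}}^{z_{2i}}(\lambda+u^2)\,du\Big\}\,dz.
\]
This is the series for $\psi(+\infty)$, where $\psi$ is now the increasing solution of $\psi''+(\lambda+z^2)\psi'=\vartheta\psi$ with $\psi(-\infty)=1$. By the classical formula for passage times \cite[Chapter 4]{IM}, it equals $1/\E e^{-\vartheta T_\lambda}$. The passage time from $0$ to $1$ is an independent summand of $T_\lambda$, and it has a density by Girsanov's theorem. So the law of $T_\lambda$ has no atoms.

In case (3), put $r=|\xi|^{1/2}$, so that $nr^3\to\infty$ and $nr\epsilon_n\le n^{-1/10}$. Choose $K$ so that $J'+O(\epsilon_n)\ge cy^2$ outside the window $|y|\le Kr$. Inside the window, uniformly,
\[
\mathsf w(k,l)\sim v^{-1}e^{n(J(k/n)-J(l/n))}.
\]
In the variable $y/r$, the function $(J-J(x_s))/r^3$ converges in $C^2$ to a cubic. Over $k\le l$, the limiting exponent has a unique maximum, which is nondegenerate and corresponds to $(x_-,x_+)$. Laplace's method with parameter $nr^3$ shows that the intervals inside the window have total weight
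\[
(1+o(1))\,\frac{2\pi n\,e^{n(J(x_-)-J(x_+))}}{v\sqrt{|J''(x_-)|\,J''(x_+)}}\sim\Theta_n.
\]
All but $o(\Theta_n)$ of this comes from intervals that contain the site nearest to $x_s$.

Intervals that end on the boundary of the window have total weight $O(e^{-cnr^3}\Theta_n/(nr))$. Summing over their outward extensions multiplies this by $O(r^{-2})=o(nr)$; if both ends are extended, a second factor $r^{-2}$ is offset by a second factor $1/(nr)$. Intervals that miss the window have total weight at most $C\sum_{|y|>Kr}y^{-2}=O(n/r)=o(\Theta_n)$.

So $c_1\sim\Theta_n$, and the intervals that avoid the site nearest to $x_s$ have total weight $c_1'=o(\Theta_n)$. At most one interval of a disjoint family contains that site. Hence \eqref{series} lies between $1+\vartheta c_1$ and $(1+\vartheta c_1)e^{\vartheta c_1'}$. Replacing $\vartheta$ by $\vartheta/\Theta_n$ gives $\E e^{-\vartheta\tau/\Theta_n}\to1/(1+\vartheta)$.
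\end{proof}

\section{Mixing at the Degenerate Points}\label{S7}
Let $\beta=q/2$ with $q\in\{3,4\}$, and put $U=I-I(\wh\e)$. As $y=\wh s\to0$,
\begin{equation}\label{cubic}
U(s)=-\frac{q^2}6\sum_ky_k^3+\frac{q^3}{12}\sum_ky_k^4+O(|y|^5),\qquad\pi_n(s)\sim\pi_*e^{-nU(s)},
\end{equation}
and each move has probability $q^{-2}+O(|y|+1/n)$. Let $\cK_k$ be the set where coordinate $k$ is strictly the largest. The \emph{walls} are the points that lie in no $\cK_k$.

On the walls, $U>0$ except at $\wh\e$. For $q=3$ the walls are the permutations of $\ell(x)$ with $x\le1/3$, and there $U\asymp|y|^3$ by \eqref{Jprime}. For $q=4$, $I$ is strictly convex as a function of two coordinates whose sum is fixed and at most $1/2$. So $I$ decreases if we equalize the two smallest coordinates, and again if we then equalize each of them with one of the two largest.

Let $\varphi$ and $\varphi_k$ be as in Subsection \ref{low}. Testing with $\mathbf 1_{\cK_1}$ gives $\cE(\varphi)\le1/\trel\le n^C\pi_*$. If $s\in\cK_k$ and $nU(s)\le-\log^2n$, the path of Lemma \ref{hit} cannot cross a wall, so it ends at $m_k$. Cauchy--Schwarz along this path shows that
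\begin{equation}\label{flat}
\varphi(s)-\varphi_k\ \text{ is negligible for all such }s.
\end{equation}
In particular $\sum_{k\ge1}\varphi_k\to0$ and $\E_{\pi_n}\varphi^2=\frac1q\sum_{k\ge1}\varphi_k^2+o(1)$. Recall that $|\varphi_1|\to1$.

\subsection{Proof of Theorem \ref{T5} for $q=3$}
Let $\omega=e^{2\pi i/3}$. Identify the plane of $\wh s$ with $\mathbb C$ by a similarity of ratio $\asymp n^{1/3}$, chosen so that $\omega^k\mathbb R_+$ bisects $\cK_k$ and
\[
nU=-2V+O(n^{-1/3}r^4),\qquad V=\operatorname{Re}z^3,\quad r=|z|.
\]
Then $\cS_n$ becomes a triangular lattice of mesh $\epsilon\asymp n^{-2/3}$.

We first solve the continuum problem. The modified Bessel functions $K_\nu$ enter as they do in supersymmetric quantum mechanics \cite{CH}. Put
\[
A=r^2K_{2/3}(r^3),\qquad B=\bar z\,rK_{1/3}(r^3).
\]
The series for $K_\nu$ show that both are smooth at $0$. The identity $(t^\nu K_\nu)'=-t^\nu K_{1-\nu}$ gives $\partial_{\bar z}A=-B\,\partial_zV$ and $\partial_zB=-A\,\partial_{\bar z}V$. So the form $e^{-V}(A\,dz+B\,d\bar z)$ is closed. It equals $du$ for a smooth function $u$ with $u(0)=0$, and
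\begin{equation}\label{bessel}
|\nabla^ju|\le C(1+r)^Ce^{-r^3-V}\qquad(j=1,2,3).
\end{equation}
We have $u(\omega z)=\omega u(z)$, and $u$ increases along $\mathbb R_+$. After dividing by a positive constant, $u\to\omega^k$ along every ray inside $\cK_k$.

With the Hodge star $*dz=-i\,dz$, the definition of $du$ gives the self-duality
\[
e^{2V}{*du}=i\,d\big(u(-z)\big).
\]
Hence $\nabla\cdot(e^{2V}\nabla u)=0$. Also, the outward flux of $e^{2V}\nabla u$ through the arc of $\cK_k$ of radius $r$ tends, as $r\to\infty$, to $i(\omega^{k+2}-\omega^{k+1})=\sqrt3\,\omega^k$.

Let $R=\log n$. Define $f=u$ on $\{r\le R\}$, and $f=\omega^k$ on the rest of $\cK_k$, breaking ties arbitrarily. Let $\psi$ be a smooth radial cutoff that falls from $1$ to $0$ on $[R-2,R-1]$. By \eqref{bessel} and the bound on the walls, the edges on which $\psi\ne1$ contribute a negligible multiple of $\pi_*$ to $\cE(f,\bar f)$. By Cauchy--Schwarz, weighting each edge of $\cE(f,\varphi)$ by the value of $\psi$ at its midpoint costs only $o(\pi_*)$.

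Now sum by parts. Since $b=-\frac13\nabla U+O(|y|^3)$, Taylor expansion gives
\begin{multline*}
\sum_{s'}P(s,s')\,\psi\big(\tfrac{s+s'}2\big)\big(f(s')-f(s)\big)\\
=\frac{\epsilon^2}6\Big[e^{-2V}\nabla\cdot(\psi e^{2V}\nabla u)+O\big(n^{-1/3}R^Ce^{-r^3-V}\big)\Big].
\end{multline*}
Lattice cells have area $\sqrt3\,\epsilon^2/2$, and $V\le r^3$. Extending $\varphi$ to be constant on cells, we obtain
\[
\cE(f,\varphi)=-\frac{\pi_*}{3\sqrt3}\Big[\int\varphi\,\psi'(r)\,e^{2V}\partial_ru+o(1)\Big].
\]
The integrand is negligible unless $V\ge R^3/2$, and there \eqref{flat} applies. The flux computation thus gives $\cE(f,\varphi)=\frac{\pi_*}3(\sum_k\omega^k\varphi_k+o(1))$. On the other hand,
\[
\cE(f,\varphi)=\frac{\E_{\pi_n}[f\varphi]}{\trel}=\frac1{3\trel}\Big(\sum_k\omega^k\varphi_k+o(1)\Big).
\]
The $\varphi_k$ are real, their sum tends to $0$, and $|\varphi_1|\to1$. So $|\sum_k\omega^k\varphi_k|\ge c$, and $1/\trel\sim\pi_*$.\qed

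\subsection{Proof of Theorem \ref{T5} for $q=4$}
Use the coordinates $x=s^1+s^2-\frac12$, $u=s^1-s^2$ and $z=s^3-s^4$. Their lattice spacings are $1/n$, $2/n$ and $2/n$. If $|u|+|z|=O(x)$, then \eqref{cubic} reads
\begin{equation}\label{ridge}
U=2x(z^2-u^2)+\tfrac43x^4+O\big(x^2(u^2+z^2)+x^5\big).
\end{equation}
We must show that $1/\trel\sim16\,\cC$, where
\[
\cC=\frac{n\pi_*}8\int_0^\infty e^{-4nx^4/3}\,dx.
\]

\emph{Lower bound.} Fix $\eps>0$, and consider the region
\[
\eps\le n^{1/4}x\le1/\eps,\qquad n^{3/8}|z|\le1/\eps,\qquad n^{3/8}|u|\le\log^2n.
\]
There the error in \eqref{ridge} is $o(1/n)$. The move $(\e_1-\e_2)/n$ can also be made in two steps, through color $3$ or through color $4$. All these routes, from all starting points, are edge-disjoint. Together they give the move a conductance of $(1+\frac12+\frac12+o(1))\pi_n(s)/16$. So the line with given $(x,z)$ has effective conductance
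\[
(1+o(1))\,\frac{\pi_*}8\,e^{-2nxz^2-4nx^4/3}\Big(\frac n2\int e^{-2nxu^2}\,du\Big)^{-1}.
\]
By \eqref{flat}, $\varphi$ takes the values $\varphi_1+o(1)$ and $\varphi_2+o(1)$ at its two ends. Sum over the lines, and over the six disjoint regions given by the pairs of colors, and then let $\eps\to0$. The Gaussian integrals in $z$ and $u$ cancel, leaving
\[
\cE(\varphi)\ge(1-o(1))\,\cC\sum_{j<k}(\varphi_j-\varphi_k)^2=(16-o(1))\,\cC\,\E_{\pi_n}\varphi^2.
\]

\emph{Upper bound.} Let $F$ be the distribution function of $Z$ conditioned on $|Z|\le L$. Put $\varrho=\max\{|\wh s|,n^{-1/3}\}$ and
\[
f(s)=\prod_{j=2}^4F\big(2\sqrt{n\varrho}\,(s^1-s^j)\big).
\]
The variance of $f$ tends to $3/16$. Its gradient is $O(\sqrt{n\varrho})$, and vanishes unless $|s^1-\max_{j\ge2}s^j|\le C/\sqrt{n\varrho}$.

Fix a large $K$ and a small $\eps$. The set $\{|\wh s|\le Kn^{-1/3}\}$ contributes $O(n^{2/3}\pi_*)=o(\cC)$ to $\cE(f)$. The set $\{|\wh s|\ge\eps\}$ contributes $o(\cC)$, since $U>0$ on the walls. The rest splits into three symmetric parts according to which of $s^2,s^3,s^4$ is largest.

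In the part where $s^2$ is largest, the support of the gradient has $x\asymp\varrho$ and $|u|\le C/\sqrt{nx}$. There \eqref{ridge} gives $nU\ge cnxz^2+cnx^4-C$. So dominated convergence applies in the variables $n^{1/4}x$, $2\sqrt{nx}\,u$ and $2\sqrt{nx}\,z$. In the limit $f=F(2\sqrt{nx}\,u)$, and the squared increments of $u$ over the six edge directions sum to $8/n^2$. This part therefore contributes
\[
(1+o(1))\,\cC\int e^{t^2/2}F'(t)^2\,dt\int e^{-t^2/2}\,dt=\frac{(1+o(1))\,\cC}{\PP(|Z|\le L)}.
\]
Hence $1/\trel\le(16+o(1))\,\cC/\PP(|Z|\le L)$. Let $L\to\infty$.\qed

\end{document}
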